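\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\mass}{\mathfrak{m}}
\newcommand{\gm}{\mathfrak{g}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Arg}{Arg}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\begin{document}

\title{Edgeworth expansion for the winding angle of the planar Lorentz gas}
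\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the asymptotic law of the angle wound around a scatterer by a particle in the planar periodic Lorentz gas with finite horizon. After $n$ collisions the angle is of order $\log n$, and its limit law is the hyperbolic secant distribution. We prove a second order Edgeworth expansion, which gives a Berry--Esseen bound of order $1/\log n$ and a local limit theorem for the number of turns. The proof combines transfer operators with an exact harmonic function for the dynamics twisted by the angle. As a further application we obtain the optimal rate in the Laplace limit theorem for centred collision counts.
\end{abstract}

\section{Introduction}

The study of windings of planar random paths goes back to Spitzer \cite{Sp}. He showed that the angle $\theta_t$ wound by a Brownian motion around a point, divided by $\frac12\log t$, is asymptotically Cauchy. The heavy tails are produced by passages very close to the centre. If these are discarded, the limit becomes the hyperbolic secant law with density $1/(2\cosh(\pi x/2))$ (cf.\ \cite{MY,PY}). B\'elisle \cite{Be} proved that the latter law governs centred random walks with bounded steps; see also \cite{Shi}. Finer information is available where exact formulae exist, namely for Brownian motion (cf.\ \cite{PapY}) and for simple walks on the square lattice (cf.\ \cite{Bu}).

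The periodic Lorentz gas is the standard deterministic counterpart of a planar random walk. A point particle moves at unit speed and is reflected by a periodic array of convex scatterers, and only its initial state is random. Many classical theorems on random walks have been established for this model. They include the central limit theorem \cite{BS,Yo}, the local limit theorem \cite{SV}, the limit laws for local times and return times \cite{DSV}, the almost sure invariance principle \cite{MN} and the Laplace limit for centred additive functionals \cite{PT1,PT2}. A survey is given in \cite{Sz}. As far as we know, the law of the winding angle has not been determined. It does not follow from an invariance principle, since the Brownian motion and the random walks approximating it already have different winding laws.

We solve this problem for finite horizon, and we go one order beyond the limit theorem. Let $\theta_n$ be the continuous polar angle of the particle at its $n$th collision. It is measured around a point inside a scatterer, in coordinates in which the diffusion matrix is the identity. We show that there are constants $c,m\in\R$ and $\delta>0$ such that, with $L_n=\frac12\log n+c$,
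\begin{equation}\label{intro}
\PP[\theta_n\in I]=\int_I\frac{dx}{2L_n\cosh\big(\pi(x-m)/(2L_n)\big)}
+O\Big(\frac{|I|\wedge L_n}{L_n^{3}}+n^{-\delta}\Big)
\end{equation}
uniformly over all intervals $I$. Half-lines give an expansion of the distribution function, and intervals of length $2\pi$ give a local limit theorem for the number of turns. The result also holds for aperiodic centred lattice walks with bounded steps, for which we are not aware of an earlier expansion in this generality.

Let us describe the method. If a Brownian motion with polar coordinates $(R_t,\theta_t)$ is reflected at the unit circle, then $e^{\ii\alpha\theta_t}\cosh(\alpha\log R_t)$ is a martingale. Since $\log R_t$ is close to $\frac12\log t$, this explains the hyperbolic secant. We construct an exact analogue of this martingale for the deterministic system, whose radial part at large distance is
\[
\cosh(\alpha\log r)+b(\alpha)\,\frac{\sinh(\alpha\log r)}{\alpha}.
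\]
The analytic function $b$ records the effect of all returns to the neighbourhood of the centre. Three difficulties arise. \\
(i) The angle increment decays only like $1/r$, so it is not a short range perturbation of the periodic dynamics. We use weighted spaces in which the mean and the fluctuation of a function decay at different rates (cf.\ Proposition \ref{harm}). \\
(ii) The returns to the centre could produce a systematic rotation of order $\log n$, which would tilt the limit law. We show that time reversibility excludes this (cf.\ Proposition \ref{tilt}). \\
(iii) Replacing $\log R_t$ by $\frac12\log t$ is too crude for Fourier inversion. We make this replacement by means of self-similar solutions of the heat equation (cf.\ Proposition \ref{radial}). \\
The spectral method is that of Nagaev and Guivarc'h--Hardy \cite{GH}, in the form developed for billiards in \cite{Yo,SV}. The correctors are those of martingale approximation and homogenization \cite{Go,BLP}, and the self-similar solutions come from Spitzer's formula \cite{Sp}.

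Section \ref{sec2} states the expansion for a class of $\Z^2$-extensions and applies it to random walks. The twisted harmonic function is constructed in Section \ref{sec3}, and the characteristic function is estimated in Section \ref{sec4}. In Section \ref{sec5} we obtain \eqref{intro} for the Lorentz gas, and Section \ref{sec6} deals with centred additive functionals. Two lemmas of Fourier analysis are proved in the Appendix.

\section{Asymptotic expansion for windings of $\Z^2$-extensions}\label{sec2}

We first fix the notation. \\ \\
(a) We identify $\R^2$ with $\C$. The set $\Lambda\subset\R^2$ is a lattice with basis $e_1,e_2$ and covolume $|\Lambda|$, and $\T$ is its dual torus. We write $r(z)=|z|\vee1$. The principal argument is denoted by $\Arg$, and $\vartheta$ stands for any local continuous determination of the argument. Repeated indices $j,k\in\{1,2\}$ are summed. The letter $K$ denotes constants that do not depend on $n$, on $z$ or on the frequencies $\alpha,\xi$. \\
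(b) The triple $(X,\mu,\tau)$ is a probability preserving system with transfer operator $P$, and $\PP,\E$ refer to $\mu$. We are given a countable partition $\mathcal D$ of $X$ and a level $\ell(A)\geq0$ for each $A\in\mathcal D$. The separation time $s(x,x')$ is the first $n\geq0$ for which $\tau^nx$ and $\tau^nx'$ lie in different elements of $\mathcal D$. For fixed $q\in(0,1)$ and $\ep_0\geq 0$, the Banach space $\cB$ consists of the complex functions with finite norm
\[
\|g\|=\sup_{A\in\mathcal D}e^{-\ep_0\ell(A)}\Big(\sup_A|g|+\sup_{x\neq x'\in A}\frac{|g(x)-g(x')|}{q^{s(x,x')}}\Big).
\]
(c) We fix an integer $d\geq 1$. A bounded function $\phi$ on $X$ is called {\it symbolic} if $\phi(x)=\phi(x')$ whenever $s(x,x')\geq d$. Multiplication by such a function has norm at most $K\sup|\phi|$ on $\cB$. An {\it observable} is a function $\varphi$ on $X\times\Lambda$ such that every $\varphi(\cdot,z)$ is symbolic. Given a symbolic step function $\kappa=(\kappa_1,\kappa_2):X\to\Lambda$, we set
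\[
Z_n=\sum_{l=0}^{n-1}\kappa\circ\tau^l,\qquad R_n=r(Z_n),\qquad
S_n\varphi(x)=\sum_{l=0}^{n-1}\varphi(\tau^lx,Z_l(x)).
\]

\subsection{Assumptions}

\begin{description}
\item[(A1)] The space $\cB$ is continuously embedded in $L^1(\mu)$, and $P^ng(x)=\sum_{\tau^ny=x}j_n(y)g(y)$ with $j_n>0$. If $x,x'$ lie in the same element of $\mathcal D$, their preimages under $\tau^n$ can be paired so that
\[
s(y,y')=n+s(x,x'),\qquad |j_n(y')/j_n(y)-1|\leq Kq^{s(x,x')}.
\]
\item[(A2)] (i) The operator $P$ is bounded on $\cB$, and $\|P^ng-\E[g]\|\leq K\varrho^n\|g\|$ for some $\varrho<1$. \\
(ii) For $t\in\T\setminus\{0\}$ the operator $P_tg=P(e^{\ii t\cdot\kappa}g)$ has spectral radius less than $1$. \\
(iii) We have $\E[\kappa]=0$ and
\[
\E[\kappa_j\kappa_k]+C_{jk}+C_{kj}=\delta_{jk},\qquad\text{where}\quad
C_{jk}=\sum_{l\geq1}\E[\kappa_k\cdot\kappa_j\circ\tau^l].
\]
\item[(A3)] The real observable $\omega$ satisfies $\omega(x,z)=\Arg(1+\kappa(x)/z)$ for $|z|\geq R_0$, where $R_0\geq1+4\sup|\kappa|$ is fixed.
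\end{description}
Any nondegenerate asymptotic covariance can be brought to the form (A2)(iii) by a linear change of the lattice. No condition is imposed on the values of $\omega$ for $|z|<R_0$. The winding angle of the extension is
\[
\Theta_n=S_n\omega .
\]
The next condition is only needed to show that the limit is symmetric. We fix a smooth radial function $\eta$ with compact support and $\eta=1$ near $0$, and we put $\eta_R=\eta(\cdot/R)$.
\begin{description}
\item[(R)] The matrix $(C_{jk})$ is symmetric, and for all large $R$
\[
\sum_{z\in\Lambda}\E\big[\big(\eta_R(z)+\eta_R(z+\kappa)\big)\,\omega(\cdot,z)\big]=0.
\]
\end{description}

\subsection{The asymptotic expansion of the law of $\Theta_n$}

For $\gamma\in(-\pi/2,\pi/2)$ and $c,m\in\R$ we set $L_n=\frac12\log n+c$ and
\begin{equation}\label{pn}
p_n(x)=\frac1{L_n}\,p^{\gamma}\Big(\frac{x-m}{L_n}\Big),\qquad
p^{\gamma}(x)=\frac{e^{\gamma x}\cos\gamma}{2\cosh(\pi x/2)}.
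\end{equation}
When $L_n>0$, the function $p_n$ is a probability density with characteristic function
\begin{equation}\label{pnhat}
\widehat p_n(\alpha)=\frac{e^{\ii m\alpha}\cos\gamma}{\cosh(\alpha L_n-\ii\gamma)}.
\end{equation}

\begin{theo}\label{main}
Assume (A1)--(A3). Then there are $\gamma\in(-\pi/2,\pi/2)$, $c,m\in\R$ and $\delta>0$ such that, for all large $n$ and all bounded or unbounded intervals $I\subset\R$,
\begin{equation}\label{expansion}
\Big|\PP[\Theta_n\in I]-\int_Ip_n(x)\,dx\Big|\leq K\Big(\frac{|I|\wedge L_n}{L_n^3}+n^{-\delta}\Big).
\end{equation}
If (R) holds as well, then $\gamma=0$.
\end{theo}

The proof occupies Sections \ref{sec3} and \ref{sec4}.

\begin{rem}
Let $G$ be the distribution function of $p^\gamma$. A Taylor expansion in \eqref{expansion} gives, uniformly in $x$,
\[
\PP\Big[\frac{2\Theta_n}{\log n}\leq x\Big]=G(x)-\frac{2(m+cx)}{\log n}\,p^\gamma(x)+O\big((\log n)^{-2}\big).
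\]
This is the usual form of a second order Edgeworth expansion. It shows that the Kolmogorov distance to the limit has exact order $1/\log n$ unless $c=m=0$. For $\gamma=0$ the limit is mixed normal, and its conditional variance is the exit time of a linear Brownian motion from $(-1,1)$. \qed
\end{rem}

\subsection{The example of random walks}

Consider a walk on $\Lambda$ with i.i.d.\ bounded centred steps and identity covariance. Assume that the characteristic function of a step has modulus less than $1$ on $\T\setminus\{0\}$. Let $\tau$ be the shift on the sequence of steps, let $\mathcal D$ be the partition by the first step and take $\ell\equiv0$. Then (A1) and (A2) hold with $C_{jk}=0$. For a step $y$ from $z$, let $\omega=\Arg(1+y/z)$ if the segment $[z,z+y]$ avoids the origin, and let $\omega=0$ otherwise. For fixed $y$, the involution $z\mapsto-z-y$ changes the sign of $\omega$ and preserves $\eta_R(z)+\eta_R(z+y)$. Hence (R) holds, even if the steps are not symmetric. Theorem \ref{main} therefore refines B\'elisle's theorem for these walks to an Edgeworth expansion and a local limit theorem.

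\section{Twisted harmonic functions}\label{sec3}

Throughout this section $f$ is a real observable that vanishes for $|z|\geq R_0$, and
\[
\varphi=\alpha\omega+\xi f,\qquad \ep=|\alpha|+|\xi|.
\]
The parameter $\xi$ will only be used in Section \ref{sec6}.

\subsection{The twisted evolution}

For real $\alpha,\xi$ we define $g_n(z)=P^n(e^{\ii S_n\varphi}1_{\{Z_n=z\}})\in\cB$. The following estimate is proved in the Appendix.

\begin{lem}\label{gauss}
For every $M\geq0$ we have $\|g_n(z)\|\leq K_M(n+1)^{-1}(1+|z|/\sqrt{n+1})^{-M}$, uniformly in $\alpha,\xi\in\R$. In particular,
\begin{equation}\label{mom}
\sum_z\|g_n(z)\|\,r(z)^a\leq
\begin{cases}K_a(n+1)^{a/2},& a>-2,\\ K_a(n+1)^{-1},& a<-2.\end{cases}
\end{equation}
\end{lem}

Taking $\varphi=0$ shows that $\PP[Z_n=z]$ obeys the same bounds.

We work in the dual space $\cB^*$, with bilinear pairing $\langle\cdot,\cdot\rangle$. A bounded function $\phi$, and in particular a constant, is identified with the functional $g\mapsto\E[\phi g]$. Symbolic functions act on $\cB^*$ by multiplication. We write $\mu(v)=\langle v,1\rangle$ and $U=P^*$. Then $U1=1$, and $1-U$ is invertible on $\{v:\mu(v)=0\}$ by (A2)(i). For $v:\Lambda\to\cB^*$ of polynomial growth we set
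\[
\cU_\varphi v(z)=e^{\ii\varphi(\cdot,z)}\sum_{y}1_{\{\kappa=y\}}\,Uv(z+y),\qquad
[v]_n=\sum_z\langle v(z),g_n(z)\rangle,
\]
and $\cU=\cU_0$. The sum over $y$ is finite, and $\cU_\varphi$ also makes sense for complex $\alpha,\xi$. The recursion $g_{n+1}(z)=\sum_yP(e^{\ii\varphi(\cdot,z-y)}1_{\{\kappa=y\}}g_n(z-y))$ shows that
\begin{equation}\label{evol}
[v]_{n+1}=[\cU_\varphi v]_n,\qquad [v]_0=\mu(v(0)).
\end{equation}
If $v$ is scalar valued, then $[v]_n=\E[e^{\ii S_n\varphi}v(Z_n)]$.

\subsection{Correctors}

Let $\chi_j=(1-U)^{-1}\kappa_j$. Then $\langle\chi_j,P\kappa_k\rangle=C_{jk}$. We define
\[
a_{jk}=\tfrac12\E[\kappa_j\kappa_k]+C_{jk},\qquad
\chi_{jk}=(1-U)^{-1}\big(\tfrac12\kappa_j\kappa_k+\kappa_kU\chi_j-a_{jk}\big).
\]
The last bracket has mean zero, and $a_{jk}+a_{kj}=\delta_{jk}$. For a smooth scalar function $\Phi$ we put $\Phi^\sharp=\Phi+\chi_j\partial_j\Phi+\chi_{jk}\partial_{jk}\Phi$. By Taylor's formula,
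\[
\cU\Phi^\sharp=\Phi+(\kappa_j+U\chi_j)\partial_j\Phi
+\big(\tfrac12\kappa_j\kappa_k+\kappa_kU\chi_j+U\chi_{jk}\big)\partial_{jk}\Phi
\]
up to terms containing third derivatives. Consequently,
\begin{equation}\label{twoscale}
\big\|(\cU-1)\Phi^\sharp(z)-\tfrac12\Delta\Phi(z)\big\|\leq K\sup_{|z'-z|\leq\sup|\kappa|}|\nabla^3\Phi(z')|.
\end{equation}

To a smooth function $u$ on $(0,\infty)$ we associate the multivalued function $\Phi=e^{\ii\alpha\vartheta}u(|z|)$, and we set
\[
\cJ_\alpha u(z)=
\begin{cases}e^{-\ii\alpha\vartheta(z)}\Phi^\sharp(z),&|z|\geq R_0,\\ u(r(z)),&|z|<R_0.\end{cases}
\]
This does not depend on the determination $\vartheta$. By (A3), for $|z|\geq2R_0$ we have
\begin{equation}\label{gauge}
(\cU_\varphi-1)\cJ_\alpha u(z)=e^{-\ii\alpha\vartheta(z)}(\cU-1)\Phi^\sharp(z).
\end{equation}

We will twice use the following summation by parts formula, valid for every $v:\Lambda\to\cB^*$:
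\begin{equation}\label{parts}
\sum_z\eta_R(z)\,\mu\big((\cU-1)v(z)\big)
=\sum_{z,y}\big(\eta_R(z-y)-\eta_R(z)\big)\langle v(z),P1_{\{\kappa=y\}}\rangle .
\end{equation}

\subsection{Construction of the harmonic function}

Let $D_jv(z)=v(z+e_j)-v(z)$ and $D=(D_1,D_2)$. We introduce Banach spaces $\cX$ and $\cY$ of maps $\Lambda\to\cB^*$ through the norms
\begin{align*}
\|w\|_\cX&=\sup_z\Big\{r(z)^{1/2}\|w(z)\|+r(z)^{3/2}\big(\|Dw(z)\|+\|w(z)-\mu(w(z))\|\big)\Big\},\\
\|\rho\|_\cY&=\sup_z\Big\{r(z)^{3/2}\|\rho(z)\|+r(z)^{5/2}\big(\|D\rho(z)\|+|\mu(\rho(z))|\big)\Big\}.
\end{align*}
The total mass $\mass(\rho)=\sum_z\mu(\rho(z))$ is a bounded functional on $\cY$. We denote its kernel by $\cY_0$. The next lemma is proved in the Appendix.

\begin{lem}\label{poisson}
There is a bounded linear operator $\cG:\cY_0\to\cX$, commuting with complex conjugation, such that $(1-\cU)\cG\rho=\rho$.
\end{lem}

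Let $u_1(r)=\cosh(\alpha\log r)$ and $u_2(r)=\sinh(\alpha\log r)/\alpha$, with $u_2(r)=\log r$ when $\alpha=0$. We set
\[
\rho_i=(\cU_\varphi-1)\cJ_\alpha u_i,\qquad i=1,2.
\]

\begin{prop}\label{harm}
There are functions $b$ and $H$, analytic near $(0,0)\in\C^2$, with $b(0,0)=0$ and $H(0,0)=1$, such that for all small real $\alpha,\xi$ and all $n\geq1$
\begin{equation}\label{martingale}
\E\big[e^{\ii S_n\varphi}\big(u_1(R_n)+b(\alpha,\xi)u_2(R_n)\big)\big]=H(\alpha,\xi)+O(\ep n^{-1/4}).
\end{equation}
For real arguments, $b(-\alpha,-\xi)=\overline{b(\alpha,\xi)}$ and $H(-\alpha,-\xi)=\overline{H(\alpha,\xi)}$. Moreover,
\begin{equation}\label{bfirst}
b(\alpha,\xi)=-\frac{|\Lambda|}{\pi}\,\mass(\rho_1)+O(\ep^2).
\end{equation}
\end{prop}

\begin{proof}
We first let $\alpha,\xi$ be complex with $\ep\leq1/4$.

{\it Step 1: the residuals.} The functions associated with $u_1$ and $u_2$ are
\[
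\Phi_1=\tfrac12(z^\alpha+\bar z^{-\alpha}),\qquad \Phi_2=(z^\alpha-\bar z^{-\alpha})/(2\alpha).
\]
They are harmonic. For $|z|\geq1$, a bounded determination $\vartheta$ and $1\leq l\leq3$, we have
\begin{equation}\label{derivs}
|\nabla^l\Phi_1|\leq K|\alpha|\,|z|^{1/4-l},\qquad|\nabla^l\Phi_2|\leq K|z|^{1/4-l}.
\end{equation}
By \eqref{twoscale} and \eqref{gauge}, $\|\rho_i(z)\|\leq Kr(z)^{-11/4}$. Thus $\rho_1$ and $\rho_2$ are bounded in $\cY$. Each coordinate is analytic in $(\alpha,\xi)$, so Cauchy's estimates show that they are analytic as maps into $\cY$.

At $\alpha=\xi=0$ we have $\rho_1=0$. We claim that at this point
\begin{equation}\label{flux}
\mass(\rho_2)=\pi/|\Lambda|.
\end{equation}
Apply \eqref{parts} to $v=\cJ_0\log$. Only $O(R^2)$ points contribute to the right-hand side, and their modulus is of order $R$. Expanding $\eta_R$ and using $\E[\kappa]=0$, we obtain
\[
\sum_{z\neq0}\Big(\tfrac12\E[\kappa_j\kappa_k]\,\partial_{jk}\eta_R(z)\log|z|-C_{jk}\,\partial_k\eta_R(z)\,\partial_j\log|z|\Big)+O\Big(\frac{\log R}R\Big).
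\]
Replacing the sum by an integral produces an error of the same order. We integrate the first term by parts and note that both gradients are radial. The result is
\[
-\frac1{|\Lambda|}\int_{\R^2}a_{jk}\,\partial_k\eta_R\,\partial_j\log|z|\,dz
=-\frac1{2|\Lambda|}\int_{\R^2}\nabla\eta_R\cdot\nabla\log|z|\,dz=\frac\pi{|\Lambda|}.
\]
Letting $R\to\infty$ proves \eqref{flux}.

{\it Step 2: the perturbation.} We show that
\begin{equation}\label{perturb}
\|(\cU_\varphi-\cU)w\|_\cY\leq K\ep\|w\|_\cX .
\end{equation}
We have $(\cU_\varphi-\cU)w(z)=\phi(z)\,\cU w(z)$ with $\phi(z)=e^{\ii\varphi(\cdot,z)}-1$. By (A3) and $\E[\kappa]=0$,
\[
\sup_X|\phi(z)|\leq K\ep\, r(z)^{-1},\qquad \sup_X|D\phi(z)|+|\E[\phi(z)]|\leq K\ep\, r(z)^{-2}.
\]
Let $\|w\|_\cX=1$. The required bounds for $\phi\,\cU w$ and for its differences follow from the product rule. Furthermore,
\[
\cU w(z)-\mu(w(z))=\sum_y1_{\{\kappa=y\}}U\big(w(z+y)-w(z)\big)+U\big(w(z)-\mu(w(z))\big)
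\]
has norm $O(r(z)^{-3/2})$. Hence the mean of $\phi(z)\,\cU w(z)$ is
\[
\mu(w(z))\,\E[\phi(z)]+O(\ep\, r(z)^{-5/2})=O(\ep\, r(z)^{-5/2}).
\]
This proves \eqref{perturb}. As in Step 1, the operator $\cU_\varphi-\cU:\cX\to\cY$ is analytic in $(\alpha,\xi)$.

{\it Step 3: the exact solution.} We look for a solution of $\cU_\varphi h=h$ of the form
\[
h=\cJ_\alpha u_1+b\,\cJ_\alpha u_2+\cG\rho,\qquad(\rho,b)\in\cY_0\oplus\C .
\]
By Lemma \ref{poisson} the equation is equivalent to
\begin{equation}\label{linear}
\rho-b\rho_2-(\cU_\varphi-\cU)\cG\rho=\rho_1 .
\end{equation}
At $\alpha=\xi=0$ the left-hand side defines an isomorphism $\cY_0\oplus\C\to\cY$, by \eqref{flux}. Therefore \eqref{linear} has a unique solution for small $\ep$. It is analytic in $(\alpha,\xi)$ and of size $O(\ep)$. Applying $\mass$ to \eqref{linear} gives \eqref{bfirst}.

Put $H=\mu(h(0))=1+\mu(\cG\rho(0))$. For real parameters, conjugation turns \eqref{linear} into the equation for $(-\alpha,-\xi)$, which gives the two symmetries. By \eqref{evol} we have $[h]_n=H$ for every $n$. Finally, \eqref{derivs} yields
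\[
\|h(z)-u_1(r(z))-b\,u_2(r(z))\|\leq K\ep\, r(z)^{-1/2},
\]
and \eqref{martingale} follows from \eqref{mom}.
\end{proof}

\subsection{Identification of the tilt}

By the symmetry of $b$, the number $\partial_\alpha b(0,0)$ is purely imaginary. We define $\gamma\in(-\pi/2,\pi/2)$ by
\begin{equation}\label{gamma}
\partial_\alpha b(0,0)=-\ii\tan\gamma .
\end{equation}

\begin{prop}\label{tilt}
Under (R) we have $\gamma=0$.
\end{prop}

\begin{proof}
Let $v(z)=\chi_j\partial_j\vartheta(z)+\chi_{jk}\partial_{jk}\vartheta(z)$ for $|z|\geq R_0$, and $v(z)=0$ otherwise. At $\alpha=\xi=0$ we have $\partial_\alpha\rho_1=\ii(\omega+(\cU-1)v)$. In view of \eqref{bfirst}, it suffices to prove that this element of $\cY$ has mass zero. Formula \eqref{parts} gives
\[
\sum_z\eta_R(z)\mu\big((\cU-1)v(z)\big)=-\sum_{z\neq0}C_{jk}\,\partial_k\eta_R(z)\,\partial_j\vartheta(z)+O(R^{-1}).
\]
By (R) and (A3),
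\begin{align*}
\sum_z\eta_R(z)\E[\omega(\cdot,z)]
&=-\frac12\sum_z\E\big[(\eta_R(z+\kappa)-\eta_R(z))\,\omega(\cdot,z)\big]\\
&=-\frac12\sum_{z\neq0}\E[\kappa_j\kappa_k]\,\partial_k\eta_R(z)\,\partial_j\vartheta(z)+O(R^{-1}).
\end{align*}
The two main terms add up to $-\sum_{z\neq0} a_{jk}\partial_k\eta_R\,\partial_j\vartheta$. Since $(C_{jk})$ is symmetric, $a_{jk}=\frac12\delta_{jk}$. As $\nabla\eta_R$ is orthogonal to $\nabla\vartheta$, every summand vanishes. It remains to let $R\to\infty$.
\end{proof}

\section{Expansion of the characteristic function}\label{sec4}

In this section $\xi=0$, $\alpha>0$ and $N=n+1$. We write $b(\alpha)=b(\alpha,0)$, $H(\alpha)=H(\alpha,0)$ and
\[
\psi_n(\alpha)=\E[e^{\ii\alpha\Theta_n}].
\]

\subsection{Comparison with the heat equation}

\begin{lem}\label{heat}
Let $u(t,r)$ be smooth on $[1,N]\times(0,\infty)$, and suppose that $\Phi=e^{\ii\alpha\vartheta}u(t,|z|)$ solves $\partial_t\Phi=\frac12\Delta\Phi$. Assume that for some nonincreasing function $\mathcal E$ and all $|z|\geq1$
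\[
\alpha|\Phi|\leq\mathcal E(t)|z|^{3/4},\qquad|\nabla^l\Phi|\leq\mathcal E(t)|z|^{3/4-l},\quad1\leq l\leq4 .
\]
Then
\[
\big|[\cJ_\alpha u(1,\cdot)]_n-u(N,1)\big|\leq K\sum_{k=0}^{n-1}\frac{\mathcal E(n-k)}{k+1}.
\]
\end{lem}

\begin{proof}
Put $v_k=\cJ_\alpha u(N-k,\cdot)$. By \eqref{evol}, the difference to be estimated equals
\[
\sum_{k=0}^{n-1}[\cU_\varphi v_{k+1}-v_k]_k .
\]
By \eqref{mom} it suffices to show that, with $t=n-k$,
\begin{equation}\label{resid}
\|\cU_\varphi v_{k+1}(z)-v_k(z)\|\leq K\mathcal E(t)\,r(z)^{-9/4}.
\end{equation}

Let $|z|\geq2R_0$. By \eqref{twoscale} and \eqref{gauge}, $(\cU_\varphi-1)v_{k+1}(z)$ equals $\frac12e^{-\ii\alpha\vartheta}\Delta\Phi(t,z)$ up to an error of the size allowed in \eqref{resid}. Also, $v_k(z)-v_{k+1}(z)$ equals $e^{-\ii\alpha\vartheta}\partial_t\Phi(t,z)$ up to an error controlled by $\partial_t^2\Phi$, $\nabla\partial_t\Phi$ and $\nabla^2\partial_t\Phi$ on $[t,t+1]$. By the heat equation these are spatial derivatives of order three or four, and the two main terms cancel.

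Let $|z|<2R_0$. We have $|\partial_ru|\leq K|\nabla\Phi|$ and $|\partial_tu|\leq K|\nabla^2\Phi|$. Hence, on the ball of radius $3R_0$, both $v_k$ and $v_{k+1}$ differ from the constant $u(t,1)$ by at most $K\mathcal E(t)$. The operator $\cU_\varphi$ is bounded uniformly in real $\alpha$, and $\|\cU_\varphi1-1\|\leq K\alpha$. Since $\alpha|u(t,1)|\leq\mathcal E(t)$, we obtain \eqref{resid}.
\end{proof}

\subsection{Self-similar solutions}

For $\beta>-1$ we define
\[
M_\beta(y)={}_1F_1(\beta/2;1+\beta;-y),\qquad
\gm_\beta=\frac{\Gamma(1+\beta/2)}{\Gamma(1+\beta)},\qquad
F_\beta(y)=\gm_\beta\,y^{\beta/2}M_\beta(y),
\]
and $V_\beta(t,r)=F_\beta(r^2/(2t))$. Kummer's equation gives
\[
yF_\beta''+(1+y)F_\beta'=\frac{\beta^2}{4y}F_\beta .
\]
Therefore $\Psi_\beta=e^{\ii\alpha\vartheta}V_\beta(t,|z|)$ solves the heat equation when $\beta=\pm\alpha$. The function $M_\beta$ is entire with $M_\beta(0)=1$. Its classical asymptotics \cite[Section 13.7]{NIST} show that, uniformly for $|\beta|\leq1/4$,
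\begin{equation}\label{kummer}
F_\beta(y)=1+O(y^{-1})\quad(y\geq\tfrac12),\qquad|F_\beta(y)|\leq K(y\wedge1)^{\beta/2}.
\end{equation}
For $\alpha>0$, Spitzer's formula \cite{Sp} states that $V_\alpha(t,r)$ is the characteristic function of the angle wound by a planar Brownian motion $B$ started at $r$. By the skew product representation,
\[
V_\alpha(t,r)=\E_r\Big[\exp\Big(-\frac{\alpha^2}2\int_0^t|B_s|^{-2}ds\Big)\Big].
\]
Consequently, for $\alpha\geq\alpha_0>0$,
\begin{equation}\label{monot}
0\leq F_\alpha\leq F_{\alpha_0},\qquad0\leq1-F_\alpha\leq(\alpha/\alpha_0)^2(1-F_{\alpha_0}).
\end{equation}

We also need derivatives. Suppose that $\beta=\pm\alpha$ and that $|F_\beta(y)|\leq K(y\wedge1)^{a/2}$ for some $|a|\leq1/4$. Then
\begin{equation}\label{parab}
|\nabla^l\Psi_\beta(t,z)|\leq K(1+\alpha)^6|z|^{-l}\Big(\frac{|z|^2}t\wedge1\Big)^{a/2},\qquad0\leq l\leq4.
\end{equation}
Indeed, by scaling we may take $|z|=1$. On the disc of radius $1/2$ around $z$, the function $\Psi_\beta$ solves the heat equation and is continuous up to $t=0$. Its initial value $e^{\ii\alpha\vartheta}$ has $C^6$ norm at most $K(1+\alpha)^6$. Now \eqref{parab} is the interior derivative estimate when $t\geq2$, and the local estimate up to the initial time when $t\leq2$.

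\subsection{Small frequencies}

\begin{prop}\label{radial}
Uniformly for $0<\alpha\leq1/4$ and $\beta=\pm\alpha$,
\[
\E\big[e^{\ii\alpha\Theta_n}R_n^\beta\big]=\frac{(2N)^{\beta/2}}{\gm_\beta}\,\psi_n(\alpha)+O(\alpha^2+n^{-1/5}).
\]
\end{prop}

\begin{proof}
We apply Lemma \ref{heat} to
\[
u(t,r)=\frac{(2N)^{\beta/2}}{\gm_\beta}V_\beta(t,r)-r^\beta
=\big((N/t)^{\beta/2}-1\big)r^\beta+\widetilde u(t,r).
\]
Here $\widetilde u=N^{\beta/2}y^{\beta/2}(M_\beta(y/2)-1)$ with $y=r^2/t$. For the first summand we use, for $r\geq 1$,
\[
|(N/t)^{\beta/2}-1|\leq\alpha(N/t)^{1/8}\log(N/t),\qquad
|\nabla^l(e^{\ii\alpha\vartheta}r^\beta)|\leq K\alpha r^{1/4-l}\quad(1\leq l\leq4).
\]
Next, let $0\leq l\leq4$. For $y\leq1$, the power series of $M_\beta$ bounds $|\nabla^l(e^{\ii\alpha\vartheta}\widetilde u)|$ by $KN^{\beta/2}r^{-l}y^{1+\beta/2}$. For $y\geq1$, estimate \eqref{parab} bounds it by $KN^{\beta/2}r^{-l}y^{1/8}$. In both cases it is at most $KN^{1/8}r^{-l}y^{3/8}$. Thus the lemma applies with
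\[
\mathcal E(t)=K\alpha^2(N/t)^{1/8}\log(N/t)+KN^{1/8}t^{-3/8}.
\]
We split the sum over $k$ at $n/2$ and note that $\log(N/(n-k))\leq K(k+1)/n$ for $k\leq n/2$. This gives
\[
\sum_{k=0}^{n-1}\frac{\mathcal E(n-k)}{k+1}\leq K\big(\alpha^2+N^{-1/4}\log N\big).
\]

It remains to evaluate the two end terms. We have $u(N,1)=M_\beta(1/(2N))-1=O(N^{-1})$. By \eqref{kummer} and \eqref{parab},
\[
\Big\|\cJ_\alpha u(1,\cdot)(z)-\frac{(2N)^{\beta/2}}{\gm_\beta}+r(z)^\beta\Big\|
\leq K\big(N^{1/8}r(z)^{-1}+r(z)^{-3/4}\big).
\]
By \eqref{mom} this error contributes $O(N^{-3/8})$ to $[\cJ_\alpha u(1,\cdot)]_n$, and the assertion follows.
\end{proof}

\begin{prop}\label{small}
Let $\gamma$ be given by \eqref{gamma}. There are $c,m\in\R$ and $\alpha_0\in(0,1/4]$ such that, for large $n$ and $0<\alpha\leq\alpha_0$,
\[
|\psi_n(\alpha)-\widehat p_n(\alpha)|\leq K(\alpha^2+n^{-1/5})\,e^{-\alpha L_n}.
\]
\end{prop}

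\begin{proof}
We have $u_1+b\,u_2=A_+r^\alpha+A_-r^{-\alpha}$, where $A_\pm(\alpha)=\frac12(1\pm b(\alpha)/\alpha)$ are analytic near $0$. Set
\[
Q(\alpha)=\frac{2^{\alpha/2}A_+(\alpha)}{\gm_\alpha H(\alpha)}.
\]
For real $\alpha$ we have $A_-(\alpha)=\overline{A_+(-\alpha)}$ and $H(\alpha)=\overline{H(-\alpha)}$. Inserting Proposition \ref{radial} into \eqref{martingale} and dividing by $H(\alpha)$, we obtain
\begin{equation}\label{key}
\psi_n(\alpha)\Big(Q(\alpha)N^{\alpha/2}+\overline{Q(-\alpha)}N^{-\alpha/2}\Big)=1+O(\alpha^2+n^{-1/5}).
\end{equation}
By \eqref{gamma}, $Q(0)=e^{-\ii\gamma}/(2\cos\gamma)$. We define the real numbers $c$ and $m$ by $Q'(0)/Q(0)=c-\ii m$. The bracket in \eqref{key} then equals
\[
\frac{e^{-\ii m\alpha}}{\cos\gamma}\cosh(\alpha L_n-\ii\gamma)+O\big((\alpha^2+n^{-1})e^{\alpha L_n}\big).
\]
Since $|\cosh(x-\ii\gamma)|\geq\cos\gamma\cosh x$, it is equal to $(1+O(\alpha^2+n^{-1}))/\widehat p_n(\alpha)$. The same inequality gives $|\widehat p_n(\alpha)|\leq2e^{-\alpha L_n}$. The claim follows when $\alpha_0$ is small and $n$ is large.
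\end{proof}

\subsection{Large frequencies}

\begin{prop}\label{large}
For $\alpha\geq\alpha_0$ we have $|\psi_n(\alpha)|\leq K(1+\alpha)^6n^{-\alpha_0/3}$.
\end{prop}

\begin{proof}
We apply Lemma \ref{heat} to $u=V_\alpha$. By \eqref{kummer} and \eqref{monot}, $|F_\alpha(y)|\leq K(y\wedge1)^{\alpha_0/2}$. Hence \eqref{parab} holds with $a=\alpha_0$, and we may take $\mathcal E(t)=K(1+\alpha)^6t^{-\alpha_0/2}$. The error in the lemma is then at most $K(1+\alpha)^6N^{-\alpha_0/2}\log N$. Moreover, $V_\alpha(N,1)\leq KN^{-\alpha_0/2}$, and
\[
\|\cJ_\alpha V_\alpha(1,\cdot)(z)-1\|\leq K(1+\alpha)^6r(z)^{-1}
\]
by \eqref{kummer}--\eqref{parab}. We conclude by \eqref{mom}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Propositions \ref{small} and \ref{large} extend to negative $\alpha$ by conjugation. With $\delta_0=\alpha_0/3$ they give
\begin{equation}\label{allfreq}
|\psi_n(\alpha)-\widehat p_n(\alpha)|\leq K\alpha^2e^{-|\alpha|L_n}+K(1+|\alpha|)^6n^{-\delta_0},\qquad\alpha\in\R .
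\end{equation}
Since $|\Theta_n|\leq Kn$ and $p^\gamma$ has exponential tails, we may assume that $I\subset[-n^2,n^2]$. Put $A=n^{\delta_0/8}$. Selberg's construction (see \cite{Va}) provides continuous integrable functions $G_-\leq1_I\leq G_+$, with Fourier transforms supported in $[-A,A]$, such that $\|G_\pm-1_I\|_{L^1}\leq2\pi/A$. In particular,
\[
|\widehat G_\pm(\alpha)|\leq\Big(|I|\wedge\frac2{|\alpha|}\Big)+\frac{2\pi}A,\qquad
\Big|\int G_\pm p_n-\int_Ip_n\Big|\leq\frac KA .
\]
Fourier inversion and \eqref{allfreq} yield
\[
\Big|\E[G_\pm(\Theta_n)]-\int G_\pm p_n\Big|\leq K\Big(\frac{|I|\wedge L_n}{L_n^3}+\frac1A+A^6n^{-\delta_0}\log n\Big).
\]
This proves \eqref{expansion} with $\delta=\delta_0/8$. The last assertion of the theorem is Proposition \ref{tilt}. \qed

\section{Asymptotic expansion for the Lorentz gas}\label{sec5}

We consider finitely many compact convex scatterers together with their $\Z^2$-translates. All of them are disjoint and have $C^3$ boundaries with positive curvature. We assume that the horizon is finite, that is, the free flights have bounded length. Let $M$ be the set of outgoing unit vectors based on the finitely many reference scatterers, and let $\nu$ be the normalized Liouville measure on $M$. The collision map of the Lorentz gas is
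\[
\widetilde T(x,z)=(Tx,z+\kappa(x)),
\]
where $T$ is the Sinai billiard map on $M$, $z$ labels the translate and $\kappa$ is the change of label. The particle starts from $(x,0)$ with $x$ distributed according to $\nu$. We write $\cS_0\subset M$ for the set of tangential vectors and $\cS_k=\bigcup_{l=0}^kT^{-l}\cS_0$.

The function $\kappa$ is centred and has a positive definite asymptotic covariance $\Sigma$. We place the origin in the interior of an arbitrary scatterer and apply $\Sigma^{-1/2}$ to all positions and labels. Thus $\Lambda=\Sigma^{-1/2}\Z^2$.

We use the following known result. The system $X$ in it is Young's quotient tower \cite{Yo}, and the aperiodicity (A2)(ii) is due to Sz\'asz and Varj\'u \cite{SV}. The facts are collected in \cite{Pe} and \cite{PT2}.

\begin{prop}\label{tower}
There are a system $(X,\mu,\tau)$ as in Section \ref{sec2}, an integer $d$ and a common probability preserving extension of $(X,\mu,\tau)$ and $(M,\nu,T)$ with the following properties. Every bounded function on $M$ that is constant on the connected components of $M\setminus\cS_2$ agrees almost surely, on the extension, with a symbolic function on $X$. In particular this applies to $\kappa$, and (A1) and (A2) hold.
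\end{prop}

\subsection{The winding observable}

We choose a bounded determination $\mathsf a(x,z)$ of the argument of the collision point $\mathsf q(x,z)$. Let $\vartheta_0(z)\in[0,2\pi)$ be the argument of $z\in\Lambda$, with $\vartheta_0(0)=0$. For large $|z|$ we take
\[
\mathsf a(x,z)=\vartheta_0(z)+\Arg(\mathsf q(x,z)/z).
\]
Finitely many scatterers remain. On each of those that do not contain the origin we take any continuous determination.

On the central scatterer $O$ we let the determination depend on the next scatterer $O'$. Choose a vector $v$ with $\max_{O'}v\cdot q<\min_Ov\cdot q$. A ray leaving $O$ at the point where $v\cdot q$ is maximal cannot reach $O'$. We take a continuous determination on $\partial O$ with this point removed. In all cases $\mathsf a(\cdot,z)$ is continuous on $M\setminus\cS_1$.

Let $\theta(t)$ be the continuous determination of the argument of the particle at time $t$, with $\theta(0)=\mathsf a(x,0)$. Let $\theta_n$ be its value at the $n$th collision. We denote by $\omega^*(x,z)$ the increment of the argument along the flight that starts from $(x,z)$, and we set
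\begin{equation}\label{omega}
\mathsf e(x,z)=\mathsf a(x,z)-\vartheta_0(z),\qquad\omega=\omega^*+\mathsf e-\mathsf e\circ\widetilde T .
\end{equation}

\begin{lem}\label{billiard}
The function $\omega$ defines an observable that satisfies (A3) and (R). Moreover, $|\theta_n-\Theta_n|\leq K/R_n$.
\end{lem}

\begin{proof}
The function
\[
\omega-\vartheta_0(z+\kappa)+\vartheta_0(z)=\omega^*+\mathsf a-\mathsf a\circ\widetilde T
\]
takes values in $2\pi\Z$ and is continuous in $x\in M\setminus\cS_2$. Hence $\omega(\cdot,z)$ is constant on the components of this set, and Proposition \ref{tower} applies. For large $|z|$, the numbers $\omega(x,z)$ and $\Arg(1+\kappa(x)/z)$ are small and congruent modulo $2\pi$. They are therefore equal, which is (A3). Summing \eqref{omega} gives $\theta_n=\Theta_n+\mathsf e(\widetilde T^n(x,0))$, and $|\mathsf e(x,z)|\leq K/r(z)$.

Let $\iota$ be the time reversal of the collision space. It preserves positions and the Liouville measure, and it conjugates $\widetilde T$ to its inverse. It follows that $(\kappa,\kappa\circ T^l)$ has the same law as $(-\kappa\circ T^l,-\kappa)$. Thus $(C_{jk})$ is symmetric.

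The map $J=\iota\circ\widetilde T$ is a measure preserving involution of $M\times\Lambda$, which runs each flight backwards. It changes the sign of $\omega^*$ and preserves the weight $\eta_R(z)+\eta_R(z+\kappa)$. Let $\mathsf e'=\Arg(\mathsf q/z)$ for large $|z|$ and $\mathsf e'=0$ otherwise. This function depends only on the position. Hence $J$ also changes the sign of $\omega'=\omega^*+\mathsf e'-\mathsf e'\circ\widetilde T$, and the weighted integral of $\omega'$ vanishes. The difference $\omega-\omega'$ is the coboundary of the bounded function $\mathsf e-\mathsf e'$, which is supported on finitely many labels. Its integral is zero, and for large $R$ the weight equals $2$ on its support. This proves (R).
\end{proof}

\subsection{The main result}

\begin{theo}\label{lorentz}
For the periodic Lorentz gas with finite horizon there are $c,m\in\R$ and $\delta>0$ such that, with $L_n=\frac12\log n+c$,
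\[
\Big|\PP[\theta_n\in I]-\int_I\frac{dx}{2L_n\cosh\big(\pi(x-m)/(2L_n)\big)}\Big|
\leq K\Big(\frac{|I|\wedge L_n}{L_n^3}+n^{-\delta}\Big)
\]
for all large $n$ and all intervals $I$. The same estimate holds for $\theta(t)$ in place of $\theta_n$, where $n=\lfloor t/\bar t\,\rfloor$ and $\bar t$ is the mean free flight time.
\end{theo}

\begin{proof}
By Theorem \ref{main} and Lemma \ref{billiard}, the estimate holds for $\Theta_n$. The densities $p_n$ are uniformly bounded for large $n$. After decreasing $\delta$, the estimate therefore passes to any random variable that is within $Kn^{-a}$ of $\Theta_n$ outside an event of probability $O(n^{-a})$, for some $a>0$. By Lemma \ref{gauss},
\begin{equation}\label{far}
\PP[R_n\leq n^{9/20}]\leq Kn^{-1/10}.
\end{equation}
Together with Lemma \ref{billiard}, this proves the claim for $\theta_n$.

The time of the $n$th collision has mean $n\bar t$. Its variance is $O(n)$, because the free flight time has exponentially decaying correlations (see \cite[Chapter 7]{CM}). Free flights are bounded below. Hence, with probability $1-O(n^{-1/5})$, the number of collisions up to time $t$ differs from $n$ by at most $Kn^{3/5}$. Stationarity, Lemma \ref{gauss} with large $M$ and a union bound show that
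\[
\max_{|k-n|\leq Kn^{3/5}}|Z_k-Z_n|\leq n^{2/5}
\]
with probability $1-O(n^{-1})$. If in addition $R_n>n^{9/20}$, then $|\theta(t)-\theta_n|\leq Kn^{-1/20}$. In view of \eqref{far} this completes the proof.
\end{proof}

Let $\theta_n^E$ be the total angle swept during the first $n$ flights in the original Euclidean coordinates, and let $W_n=\lfloor\theta_n/(2\pi)\rfloor$ be the number of turns.

\begin{cor}\label{corr}
As $n\to\infty$,
\begin{align}
\sup_{x\in\R}\Big|\PP\Big[\frac{2\theta_n^E}{\log n}\leq x\Big]-\frac2\pi\arctan e^{\pi x/2}\Big|&=O\Big(\frac1{\log n}\Big),\label{be}\\
\sup_{k\in\Z}\Big|\PP[W_n=k]-\frac{2\pi}{\log n\,\cosh(2\pi^2k/\log n)}\Big|&=O\Big(\frac1{(\log n)^2}\Big).\label{llt}
\end{align}
The bound \eqref{be} also holds for $2\pi W_n$ in place of $\theta_n^E$, and for this variable its order is optimal.
\end{cor}

\begin{proof}
An orientation preserving linear map changes the total increment of the argument along any path by a bounded amount. Hence $\theta_n^E-\theta_n$ is bounded, as is $2\pi W_n-\theta_n$. We obtain \eqref{be} from Theorem \ref{lorentz} with half-lines, since $\sup p_n=O(1/L_n)$. The choice $I=[2\pi k,2\pi(k+1))$ gives \eqref{llt}. Finally, \eqref{llt} shows that $W_n$ has an atom of order $1/\log n$, whereas the limit law is continuous.
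\end{proof}

\begin{rem}
The limit law does not depend on the shape of the scatterers or on the choice of the centre. Up to the order considered here, the geometry affects the law of $\theta_n$ only through $c$ and $m$. The boundedness of $\kappa$ is used throughout the proof, and we make no claim for infinite horizon. \qed
\end{rem}

\section{Centred additive functionals}\label{sec6}

P\`ene and Thomine \cite{PT1,PT2} proved that centred additive functionals of the Lorentz gas, normalized by $\sqrt{\log n}$, have a Laplace limit. Their argument uses the method of moments and covers a larger class of observables than ours. Proposition \ref{harm} with $\alpha=0$ gives a rate of convergence. A typical example is the difference between the numbers of collisions with two given scatterers.

\begin{theo}\label{laplace}
Assume (A1) and (A2). Let $f$ be a real observable that vanishes for all but finitely many $z$ and satisfies $\sum_z\E[f(\cdot,z)]=0$. Then $S_nf/\sqrt{\log n}$ converges in law to $\sigma Y$ for some $\sigma\geq0$, where $Y$ has the Laplace law with variance $1$. If $\sigma>0$, then
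\[
\sup_{x\in\R}\Big|\PP\Big[\frac{S_nf}{\sigma\sqrt{\log n}}\leq x\Big]-\PP[Y\leq x]\Big|=O\Big(\frac1{\sqrt{\log n}}\Big).
\]
This order is optimal when $f$ is integer valued.
\end{theo}

\begin{proof}
We enlarge $R_0$ if necessary and take $\alpha=0$, so that $\omega$ plays no role. Then $\rho_1=e^{\ii\xi f}-1$, and $\mass(\rho_1)=O(\xi^2)$. By \eqref{bfirst} and the symmetry of $b$, we have $b(0,\xi)=b_2\xi^2+O(|\xi|^3)$ with $b_2\in\R$.

Put $l_n=\frac12\log n$. Estimate \eqref{mom} with $a=\pm1$ gives $\E|\log R_n-l_n|\leq K$. Hence \eqref{martingale} implies that, for small $\xi$,
\[
\E[e^{\ii\xi S_nf}]\,\big(1+b(0,\xi)\,l_n\big)=1+O(|\xi|).
\]
Take $\xi=\lambda/\sqrt{\log n}$ and let $n\to\infty$. Since characteristic functions are bounded by $1$, we get $|1+b_2\lambda^2/2|\geq1$ for every real $\lambda$. Thus $b_2=\sigma^2\geq0$, and the characteristic functions converge to $(1+\sigma^2\lambda^2/2)^{-1}$.

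If $\sigma>0$, there is $\xi_0>0$ such that $\operatorname{Re}b(0,\xi)\geq\sigma^2\xi^2/2$ for $|\xi|\leq\xi_0$. For such $\xi$,
\[
\Big|\E[e^{\ii\xi S_nf}]-\frac1{1+\sigma^2\xi^2l_n}\Big|\leq\frac{K|\xi|}{1+\xi^2l_n}.
\]
The law with characteristic function $(1+\sigma^2\xi^2l_n)^{-1}$ has a density bounded by $Kl_n^{-1/2}$. Esseen's smoothing inequality on $[-\xi_0,\xi_0]$ therefore gives the asserted rate. If $f$ is integer valued, tightness of $S_nf/\sqrt{\log n}$ forces an atom of mass at least $1/(K\sqrt{\log n})$, which proves optimality.
\end{proof}

\section{Appendix}

Throughout this section $dt$ is the normalized Haar measure on $\T$, and $|t|$ is the distance of $t$ to $0$. The map $t\mapsto P_t$ is analytic because $\kappa$ is bounded. By (A2) and analytic perturbation theory, for $t$ near $0$ we have
\[
P_t^n=\lambda_t^n\Pi_t+N_t^n\quad(n\geq1),\qquad\lambda_t=1-\tfrac12|t|^2+O(|t|^3),\qquad\Pi_0g=\E[g].
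\]
Here $\Pi_t$ is an analytic family of eigenprojections of rank one, and the spectral radius of $N_t$ is bounded away from $1$. By Cauchy's formula, all derivatives of $N_t^n$ decay exponentially in $n$. The same is true for $P_t^n$ on compact subsets of $\T\setminus\{0\}$.

\begin{proof}[Proof of Lemma \ref{gauss}]
Let $G=e^{\ii S_n\varphi}1_{\{Z_n=z\}}$. Then $|P^nG|\leq P^n|G|$. Let $x,x'$ belong to the same element $A$ of $\mathcal D$. If $s(x,x')\geq d$, then $G$ takes equal values at paired preimages, so (A1) gives
\[
|P^nG(x)-P^nG(x')|\leq Kq^{s(x,x')}P^n|G|(x).
\]
If $s(x,x')<d$, the left-hand side is at most $2q^{-d}q^{s(x,x')}\sup_AP^n|G|$. Thus
\[
\|g_n(z)\|\leq K\|P^n1_{\{Z_n=z\}}\|
\]
with a constant that does not depend on $\varphi$. For $n\geq1$ the spectral description above yields $\|\nabla_t^MP_t^n\|\leq K_Mn^{M/2}e^{-n|t|^2/K}$ on $\T$. Integrating by parts in
\[
P^n1_{\{Z_n=z\}}=\int_\T e^{-\ii t\cdot z}P_t^n1\,dt
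\]
gives $|z|^M\|P^n1_{\{Z_n=z\}}\|\leq K_Mn^{M/2-1}$ for every integer $M\geq0$. The case $n=0$ is trivial. This proves the pointwise bound, and \eqref{mom} follows by summation.
\end{proof}

\begin{proof}[Proof of Lemma \ref{poisson}]
For a smooth function $A$ on $\T$, scalar or operator valued, let $\operatorname{Op}(A)$ be the convolution with $z\mapsto\int_\T A(t)e^{\ii t\cdot z}dt$. This kernel decays faster than any power. Hence $\operatorname{Op}(A)$ preserves every bound of the form $O(r(z)^a)$, and $\operatorname{Op}(A)\operatorname{Op}(A')=\operatorname{Op}(AA')$. We have $\cU=\operatorname{Op}(P_t^*)$ and $D_j=\operatorname{Op}(e^{\ii t\cdot e_j}-1)$.

Let $\zeta$ and $\widetilde\zeta$ be smooth cutoffs supported in a small neighbourhood of $0$, on which $|1-\lambda_t|\geq|t|^2/4$. We require $\zeta=1$ near $0$ and $\widetilde\zeta=1$ on the support of $\zeta$. The function
\[
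E(t)=(1-P_t^*)^{-1}-\frac{\zeta(t)^2\,\Pi_t^*}{1-\lambda_t}
\]
extends smoothly to $\T$.

Let $\rho\in\cY_0$ with $\|\rho\|_\cY=1$, and put $\sigma=\operatorname{Op}(\zeta\Pi_t^*)\rho$. The smooth function $\zeta\Pi_t^*-\Pi_0^*$ vanishes at $0$. By Taylor's formula and a partition of unity, it equals $A_j(t)(e^{\ii t\cdot e_j}-1)$ with smooth $A_1,A_2$. Therefore
\[
\sigma=\mu(\rho)+\operatorname{Op}(A_j)D_j\rho,\qquad\|\sigma(z)\|\leq Kr(z)^{-5/2}.
\]
Each $D_j\rho$ is summable and sums to zero along every line parallel to $e_j$. Hence $\sum_z\sigma(z)=\mass(\rho)=0$.

Define the scalar kernel
\[
\mathsf k(z)=\int_\T\frac{\zeta(t)(e^{\ii t\cdot z}-1)}{1-\lambda_t}\,dt .
\]
The derivatives of order $M$ of $\zeta/(1-\lambda_t)$ are $O(|t|^{-2-M})$. Use a smooth dyadic partition of unity and integrate by parts. For $l=1,2$, the region $|t|\asymp2^{-p}$ then contributes at most $K2^{-lp}(1+2^{-p}|z|)^{-3}$ to $D^l\mathsf k(z)$. Summation over $p$ gives
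\[
|D\mathsf k(z)|\leq Kr(z)^{-1},\qquad|D^2\mathsf k(z)|\leq Kr(z)^{-2}.
\]
We set $w=\mathsf k*\sigma+\operatorname{Op}(E)\rho$.

We first check the equation. Write $\Lambda_t=(1-\lambda_t)\widetilde\zeta(t)$. Since $P_t^*\Pi_t^*=\lambda_t\Pi_t^*$, we have $(1-\cU)\sigma=\operatorname{Op}(\Lambda_t)\sigma$. Since $\Lambda_0=0$, the function $\operatorname{Op}(\Lambda_t)\mathsf k$ is the kernel of $\operatorname{Op}(\zeta)$. All convolutions converge absolutely, and so
\[
(1-\cU)w=\operatorname{Op}(\zeta)\sigma+\operatorname{Op}(1-\zeta^2\Pi_t^*)\rho=\rho .
\]

Next we estimate $w$. The term $\operatorname{Op}(E)\rho$ and its differences are $O(r(z)^{-3/2})$. As $\sigma$ sums to zero,
\[
\mathsf k*\sigma(z)=\sum_y\big(\mathsf k(z-y)-\mathsf k(z)\big)\sigma(y),
\]
and the same formula holds with $D\mathsf k$ in place of $\mathsf k$. For $|y|\leq|z|/2$ the two kernel differences are bounded by $K|y|/r(z)$ and $K|y|/r(z)^2$, respectively. For $|y|>|z|/2$ they are bounded by
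\[
K\Big(1+\Big|\log\frac{r(z-y)}{r(z)}\Big|\Big)\qquad\text{and}\qquad K\Big(\frac1{r(z-y)}+\frac1{r(z)}\Big).
\]
Summing against $r(y)^{-5/2}$ gives $\|w(z)\|\leq Kr(z)^{-1/2}$ and $\|Dw(z)\|\leq Kr(z)^{-3/2}$. The equation now shows that
\[
(1-U)w(z)=\rho(z)+\sum_y1_{\{\kappa=y\}}U\big(w(z+y)-w(z)\big)=O(r(z)^{-3/2}).
\]
By (A2)(i) we have $\|w(z)-\mu(w(z))\|\leq K\|(1-U)w(z)\|$. Hence $\|w\|_\cX\leq K$.

Thus $\rho\mapsto w$ is a bounded right inverse of $1-\cU$. Since $\cU$ commutes with complex conjugation, averaging this map with its conjugate gives the required operator $\cG$.
\end{proof}

\end{document}
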